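\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Qlbar}{\overline{\mathbf{Q}}_\ell}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
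\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}

\title[A short proof of the arithmetic volume formula]{A short proof of the arithmetic volume formula for moduli stacks of shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Feng, Yun and Zhang for arithmetic volumes of moduli stacks of shtukas in terms of higher derivatives of $L$-functions. Split and quasisplit reductive groups are treated together. The main point is a grading on the cohomology of $\Bun_G$ in which every K\"unneth component of a generating characteristic class of degree $2d$ has weight $2d-1$. A count of degrees shows that the Hecke operators are triangular for this grading. The volume is then a mixed derivative of a determinant, and its convergence requires no estimate.
\end{abstract}

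\maketitle

\tableofcontents

\section{Introduction}

\subsection{Volumes and $L$-values}
By the proportionality theorem of Hirzebruch \cite{Hir58} and Mumford \cite{Mum77}, the Chern numbers of automorphic vector bundles on a Hermitian locally symmetric space agree with those on the compact dual, up to one constant. That constant is essentially a value of the $L$-function of Gross's motive \cite{Gro97}. Feng, Yun and Zhang \cite{FYZ26} found a counterpart over function fields, in which the space becomes a moduli stack of shtukas with $r$ legs and the $L$-value becomes a derivative of order $r$. This paper gives a short proof of their theorem in its most general form.

\subsection{Arithmetic volumes of moduli of shtukas}\label{ss:intro}
Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over $k=\mathbf{F}_q$. In this Introduction $G$ is a split reductive group, with maximal torus $T$ and Weyl group $W$. Quasisplit group schemes are allowed from \S\ref{s:notation} on. Put $R=\rH^*(\BB T)$, so that $\rH^*(\BB G)=R^W$.

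\subsubsection{Hecke operators}
Let $\mu$ be a minuscule dominant coweight, $P_\mu$ its parabolic subgroup, and $D_\mu=\dim G/P_\mu$. The stack $\Hk^\mu$ of modifications $\cF_0\dashrightarrow\cF_1$ of type $\mu$ at a moving point maps to $X\times\BB P_\mu$. It also has two smooth proper maps $h_0,h_1$ to $\Bun_G$, of relative dimension $D_\mu+1$. A tautological class of degree $2D_\mu+2$ is the pullback to $\Hk^\mu$ of
\[
\theta=\eta+\xi\eta',\qquad \eta\in\rH^{2D_\mu+2}(\BB P_\mu),\quad \eta'\in\rH^{2D_\mu}(\BB P_\mu),
\]
where $\xi\in\rH^2(X)$ is the class of a point. It defines degree-preserving operators
\begin{equation}\label{eq:Gamma}
\Gamma=h_{0*}(\theta\cdot h_1^*(-))\ \text{ on }\rH^*(\Bun_G),\qquad
{}_c\Gamma=h_{1*}(\theta\cdot h_0^*(-))\ \text{ on }\rH_c^*(\Bun_G).
\end{equation}

\subsubsection{Arithmetic volume}
Fix such data $\mu_j$ and $\theta_j=\eta_j+\xi\eta_j'$ for $1\le j\le r$, with $\sum\mu_j$ in the coroot lattice. Fix $\omega\in\pi_0(\Bun_G)=\pi_1(G)$ and put $\omega_j=\omega+\mu_1+\cdots+\mu_j$. The stack ${}^\omega\Sht^\mu_G$ classifies chains of modifications of types $\mu_1,\dots,\mu_r$ leading from a bundle in $\Bun_G^\omega$ to its Frobenius pullback. It is rarely proper, so the integral of $\prod\theta_j$ over it is \emph{defined} in \cite{FYZ26} by the series
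\begin{equation}\label{eq:vol}
\vol({}^\omega\Sht^\mu_G,\theta)=\sum_i(-1)^i\Tr\big({}_c\Gamma_r\circ\cdots\circ{}_c\Gamma_1\circ\phi\mid\rH^i_c(\Bun_G^\omega)\big),
\end{equation}
where $\phi$ is Frobenius.

\subsubsection{Main result}
The Gross motive is the graded vector space $\VV=R^W_+/(R^W_+)^2$. Writing $\partial_\mu$ for the derivative in the direction $\mu$, set
\begin{equation}\label{eq:nabla}
\nabla_j(f)=\int_{G/P_{\mu_j}}\eta_j\,\partial_{\mu_j}f\quad(f\in R^W),\qquad
c_j=h_{0*}\theta_j\in\rH^0(\Bun_G^{\omega_{j-1}})=\Qlbar.
\end{equation}
Since $\nabla_j$ is a degree-preserving derivation of $R^W$, it induces an endomorphism $\ov\nabla_j$ of $\VV$.

\begin{theorem}[{\cite[Theorem 5.6.9]{FYZ26}}]\label{th:split}
Suppose that the $\ov\nabla_j$ commute. Choose a basis $v_1,\dots,v_n$ of $\VV$, with $v_i$ of degree $2d_i$, in which every $\ov\nabla_j$ is upper triangular, and let $\epsilon_{1j},\dots,\epsilon_{nj}$ be its diagonal entries. Put
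\[
\mathscr{L}^*(s_1,\dots,s_n)=\prod_{i=1}^n\zeta_X(s_i+d_i)\prod_{i:\,d_i=1}(1-q^{-s_i}).
\]
Then the series \eqref{eq:vol} converges absolutely, and
\[
\vol({}^\omega\Sht^\mu_G,\theta)=q^{\dim\Bun_G}\prod_{j=1}^r\Big(c_j-\frac1{\log q}\sum_{i=1}^n\epsilon_{ij}\partial_{s_i}\Big)\mathscr{L}^*(s_1,\dots,s_n)\Big|_{s=0}.
\]
\end{theorem}

If $G$ is semisimple, then $c_j=\int_{G/P_{\mu_j}}\eta_j'$ does not depend on $\omega$, and summing over $\omega$ gives \cite[Theorems 1.3.8 and 1.3.9]{FYZ26}. We deduce Theorem \ref{th:split} and its quasisplit version \cite[Theorem 7.4.12]{FYZ26} from Theorem \ref{th:main}, which does not assume commutativity.

\subsubsection{Idea of the proof}
By the Atiyah--Bott formula, $\rH^*(\Bun^\omega_G)$ is freely generated by the K\"unneth components of the characteristic classes $v_i$. Give all the components of $v_i$ the weight $2d_i-1$, whatever their cohomological degree. The operator $\Gamma$ is a differential operator of infinite order in these generators, and its part of order $m\geq1$ lowers the weight by at least $m-1$. So only the orders $0$ and $1$ contribute to the trace. What remains is the trace of a linear map on a symmetric algebra, which is a determinant.

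\subsection{Prior results}
The general plan is due to Feng, Yun and Zhang: describe the cohomology by the Atiyah--Bott formula, follow the generators through a modification, and read off the trace from a triangular form. Our argument differs from theirs in four places.
\begin{enumerate}
\item Their triangular form \cite[\S\S5.5--5.6]{FYZ26} comes from three filtrations: the Ran filtration on $\rH^*(\Bun_G)$, a companion on the cohomology of the Hecke stack, and an augmentation filtration on the associated graded of the first. The weight grading of \S\ref{ss:weight} replaces all three.
\item They prove convergence by bounding matrix entries. Here the terms of \eqref{eq:vol} are the Taylor coefficients of an explicit rational function. (Their bound covers all top-degree classes on the iterated Hecke stack. The volume formula does not need this, and we do not reprove it.)
\item They compute the change of characteristic classes under a modification on the wonderful compactification \cite[\S3]{FYZ26}. We use only the additivity of the Chern character, in the way that is familiar for modifications of sheaves (see for instance \cite{HMMS22}).
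\item They extend the Atiyah--Bott formula to semisimple groups, tori and reductive groups in turn \cite[\S4]{FYZ26}. We borrow their use of inner twists, induced tori and descent, but pass to the general case through a single isogeny.
\end{enumerate}
Wang and Wei \cite{WW26} extended the formula to arbitrary coweights of split semisimple groups. They avoid the wonderful compactification by working on the local Hecke stack, using the equivariant cohomology of the affine Grassmannian \cite{BF08} and a local-to-global comparison. We do not treat non-minuscule coweights.

No result of \cite{FYZ26} or \cite{WW26} is used below. Apart from standard facts, our only input is the Atiyah--Bott formula for simply connected groups (Theorem \ref{th:GL}), on which \cite{FYZ26} also rests.

\section{Notation}\label{s:notation}

\subsection{Cohomology}
Cohomology is geometric, with coefficients in $\Qlbar$ for a prime $\ell\nmid q$. We fix an embedding $\Qlbar\subset\mathbf{C}$, trivialize Tate twists, and write $\phi$ for Frobenius pullback. For a stack that is not quasi-compact, $\rH^*$ and $\rH^*_c$ are the limit and the colimit over quasi-compact opens. Components are geometric, and symmetric algebras are graded-commutative.

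\subsection{Group schemes}
We adopt the setting of \cite[\S7.1]{FYZ26}. Let $X'\to X$ be a finite \'etale Galois cover with group $\Sigma$, where $X'$ need not be geometrically connected. Let $G_0$ be a split reductive group over $k$, on which $\Sigma$ acts preserving a Borel subgroup and a split maximal torus $T_0$ inside it. Let $G\to X$ be the descent of $G_0\times X'$. The split case is $\Sigma=1$.

From now on $R$, $W$, $\VV$ and $P_\mu$ refer to $G_0$. Thus $R=\Sym(\mathbb{X}^*(T_0)\otimes\Qlbar)$, and $\rH^*(\BB P_\mu)=R^{W_\mu}$, where $W_\mu$ is the stabilizer of $\mu$. Elements of $R_{2d}$ are said to have \emph{polynomial degree} $d$, and $\phi$ acts on them by $q^d$. An element $\sigma\in\Sigma$ acts on cohomology by $(\sigma^{-1})^*$. On $\rH^*(X')\otimes R^W$ we use the diagonal action, and we put $\Nm=\sum_{\sigma\in\Sigma}\sigma$.

\subsection{K\"unneth components}\label{ss:U}
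A $G$-bundle $\cF$ pulls back to a $G_0$-bundle $\cF'$ on $X'$, and $\sigma^*\cF'$ is the pushout of $\cF'$ along the automorphism $\sigma$ of $G_0$. Taking the universal bundle, we define
\[
\tau\colon\rH^*(X')\otimes R^W\to\rH^{*-2}(\Bun_G),\qquad\tau(\zeta\otimes f)=\int_{X'}\zeta\cdot f(\cF').
\]
This map is $\Sigma$-invariant, and $\phi\tau=q^{-1}\tau\phi$.

Give $\rH^a(X')\otimes\VV_{2d}$ the degree $a+2d-2$, and let $U=\bigoplus_{i>0}U^i$ be the part of positive degree of the coinvariants $(\rH^*(X')\otimes\VV)_\Sigma$. Let $\phi$ act on $U$ by $q^{-1}(\phi\otimes\phi)$. By Poincar\'e duality, the dual of $U$ is the space $\rH^{<0}(X,\VV^*)$ of \cite[\S7.4]{FYZ26}. We write $U_d\subset U$ for the part coming from $\VV_{2d}$.

Lift $\VV$ to a $\Sigma$-stable graded subspace $V\subset R^W_+$. Then $V_2$ is the span of the characters of $G_0$, and we may take $V_{>2}$ inside the cohomology of $\BB G_{0,\mathrm{ad}}$. For each component $\Bun_G^\omega$, the restriction of $\tau$ to $\rH^*(X')\otimes V$ induces an algebra map
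\[
\alpha_\omega\colon A:=\Sym U\to\rH^*(\Bun_G^\omega).
\]
It commutes with $\phi$ if $\omega$ is fixed by Frobenius.

\subsection{Hecke stacks}
Let $\mu$ be a minuscule dominant coweight of $G_0$. The stack $\Hk^\mu$ classifies a point $x'\in X'$, two $G$-bundles $\cF_0,\cF_1$, and an isomorphism between them away from the image of $x'$ in $X$ that has type $\mu$ at $x'$. This means that on the formal disc at $x'$, locally on the base, $\cF'_0$ and $\cF'_1$ have compatible $T_0$-reductions whose line bundles satisfy $\cF'_{1,\chi}=\cF'_{0,\chi}(\langle\chi,\mu\rangle x')$. The maps $p,h_0,h_1$ record $x',\cF_0,\cF_1$.

Because $\mu$ is minuscule, the stabilizer in $G_0[[t]]$ of the point $t^{-\mu}$ of the affine Grassmannian is the preimage of $P_\mu$. So a modification of $\cF_0$ at $x'$ is the same thing as a $P_\mu$-reduction of $\cF'_0|_{x'}$, namely the one induced by the $T_0$-reduction. In other words,
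\[
\Hk^\mu=(X'\times\Bun_G)\times_{\BB G_0}\BB P_\mu.
\]
We pull back elements $y\in\rH^*(X')\otimes R^{W_\mu}$ to $\Hk^\mu$ without changing notation. Proper base change gives
\begin{equation}\label{eq:push}
h_{0*}y=\tau\Big(\int_{G_0/P_\mu}y\Big).
\end{equation}
Here $\int_{G_0/P_\mu}\colon R^{W_\mu}\to R^W$ is pushforward along $\BB P_\mu\to\BB G_0$. It lowers the polynomial degree by $D_\mu$.

\section{Characteristic classes under a modification}

In this section we compare the two pullbacks of a K\"unneth component to the Hecke stack. The formula is that of \cite[Propositions 5.5.8 and 7.5.1]{FYZ26}.

\subsection{Formulation}
Let $\kappa\in\rH^2(X')$ be the first Chern class of the tangent bundle, and put
\[
\delta=\partial_\mu+\tfrac12\kappa\,\partial_\mu^2\colon\ \rH^*(X')\otimes R^W\to\rH^*(X')\otimes R^{W_\mu}.
\]

\begin{prop}\label{p:modif}
For $y\in\rH^*(X')\otimes R^W$ we have $h_1^*\tau(y)=h_0^*\tau(y)+\delta(\Nm y)$.
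\end{prop}

\subsection{Proof of Proposition \ref{p:modif}}
Let $\rho$ be a representation of $G_0$, and let $\cE_0,\cE_1$ be the vector bundles on $X'\times\Hk^\mu$ that it associates to $\cF'_0,\cF'_1$. They are identified away from the divisor $D=\coprod_\sigma D_\sigma$, where $D_\sigma\cong\Hk^\mu$ is the graph of $\sigma\circ p$. We interpolate between them by the sheaves
\[
\cM_c=\cE_0(cD)\cap\cE_1\qquad(c\in\mathbf{Z}).
\]
On the formal neighborhood of $D_\sigma$, locally on $\Hk^\mu$, we have
\[
\cE_0=\bigoplus_b\cE^b,\qquad\cE_1=\bigoplus_b\cE^b(bD),\qquad\cM_c=\bigoplus_b\cE^b(\min(b,c)D),
\]
where $\cE^b$ corresponds to the subspace of $\rho\circ\sigma$ on which $\mu$ acts with exponent $b$. So $\cM_c$ is a vector bundle, and for large $m$ we have $\cM_{-m}=\cE_0(-mD)$ and $\cM_m=\cE_1$.

The subbundles $\bigoplus_{b\ge c}\cE^b|_{D_\sigma}$ glue to the filtration of $\cE_0|_{D_\sigma}$ given by the $P_\mu$-reduction. Along $D_\sigma$, the quotient $\cM_c/\cM_{c-1}$ is the $c$-th step of this filtration twisted by $cD_\sigma$. The $b$-th graded piece has Chern character $\gamma_{\sigma,b}=\sum e^\chi$, summed over the characters $\chi$ of $T_0$ occurring in $\rho\circ\sigma$ with $\langle\chi,\mu\rangle=b$.

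Any vector bundle $\cQ$ on $D_\sigma$ has the resolution $\mathrm{pr}^*\cQ(-D_\sigma)\to\mathrm{pr}^*\cQ$, where $\mathrm{pr}$ is the projection to $\Hk^\mu$. By additivity of the Chern character,
\[
\ch\cM_c-\ch\cM_{c-1}=\sum_\sigma\sum_{b\ge c}\gamma_{\sigma,b}\,\big(e^{c[D_\sigma]}-e^{(c-1)[D_\sigma]}\big).
\]
The same formula holds for the bundles $\cE_0(cD)$, with the inner sum taken over all $b$. Add up the first formula for $-m<c\le m$ and the second for $-m<c\le0$, and subtract:
\[
\ch\cE_1-\ch\cE_0=\sum_{\sigma,b}\gamma_{\sigma,b}\,\big(e^{b[D_\sigma]}-1\big).
\]
Now $\sum_bb^n\gamma_{\sigma,b}=\partial_\mu^n(\sigma^{-1}\ch\rho)$. Hence every homogeneous component $f$ of $\ch\rho$ satisfies
\begin{equation}\label{eq:Taylor}
f(\cF'_1)-f(\cF'_0)=\sum_\sigma\sum_{n\ge1}\frac{[D_\sigma]^n}{n!}\,\partial_\mu^n(\sigma^{-1}f).
\end{equation}
These components span $R^W$, because the characters of representations span $\mathbf{Z}[\mathbb{X}^*(T_0)]^W$ and the powers $\chi^d$ span $R_{2d}$. So \eqref{eq:Taylor} holds for all $f\in R^W$.

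Multiply \eqref{eq:Taylor} by $\zeta\in\rH^*(X')$ and integrate over $X'$. The normal bundle of $D_\sigma$ is the pullback of the tangent bundle of $X'$, so $\int_{X'}\zeta\cdot[D_\sigma]^n=p^*(\kappa^{n-1}\sigma^{-1}\zeta)$. Since $\kappa^2=0$, we obtain the proposition for $y=\zeta\otimes f$. \qed

\section{The Atiyah--Bott formula}\label{s:AB}

In this section we work over $\ov k$ and show that the K\"unneth components are free generators. For split semisimple groups this is a theorem of Heinloth and Schmitt \cite{HS10}, so a reader interested only in that case may go on to \S\ref{s:volume}.

\subsection{Formulation}
We use the following theorem of Gaitsgory and Lurie \cite{GL14}, which extends the formula of Atiyah and Bott \cite{AB83}. It is \cite[(0.7)]{Gai15}, the map being the one induced by the product formula (0.5) there; see also \cite[\S6]{Ho21}.

\begin{theorem}\label{th:GL}
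Let $H$ be a semisimple simply connected group scheme over $X$, with classifying stack $\pi\colon\BB H\to X$. Let $M$ be a finite sum of local systems placed in positive even degrees, with a map $M\to\mathrm{R}\pi_*\Qlbar$ whose stalks freely generate the cohomology of the fibers of $\pi$. Then pulling back to $X\times\Bun_H$ and integrating over $X$ gives an isomorphism
\[
\Sym\big(\rH^*(X,M)[2](1)\big)\xrightarrow{\ \sim\ }\rH^*(\Bun_H).
\]
\end{theorem}

From it we deduce the form of \cite[Theorem 4.2.8]{FYZ26} that we need.

\begin{prop}\label{p:AB}
For every component $\omega$, the map $\alpha_\omega\colon A\to\rH^*(\Bun_G^\omega)$ is an isomorphism.
\end{prop}

\subsection{Central isogenies}
We write $\Bun^0$ for the component of the trivial bundle. For constant groups, the flatness used in the next proof is in \cite[Lemma 2.2.2 and \S5.1]{BH10}.

\begin{lemma}\label{l:isogeny}
If $\wt H\to H$ is a central isogeny of reductive group schemes over $X$, then the pullback $\rH^*(\Bun^0_H)\to\rH^*(\Bun^0_{\wt H})$ is injective.
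\end{lemma}

\begin{proof}
Let $K$ be the kernel and $v\colon\Bun_{\wt H}\to\Bun_H$ the induced map. Two lifts of an $H$-bundle differ by a $K$-torsor, so
\begin{equation}\label{eq:torsor}
\Bun_{\wt H}\times_{\Bun_H}\Bun_{\wt H}=\Bun_{\wt H}\times\Bun_K.
\end{equation}
On a finite \'etale Galois cover of $X$, the group $K$ becomes a product of groups of roots of unity. By Kummer theory and the Hochschild--Serre sequence, the group $\Pi=\rH^1_{\mathrm{fppf}}(X,K)$ and the automorphism group scheme of a $K$-torsor are therefore finite. So $\Bun_K$ is, up to nilpotents, a disjoint union indexed by $\Pi$ of classifying stacks of finite group schemes.

The source and target of $v$ are smooth \cite[Proposition 1]{Hei10}, both of dimension $(g-1)\dim H$, and the nonempty fibers have dimension $0$. Hence $v$ is flat, and its image is open. The $\ov k$-points of the image are the bundles whose obstruction class in $\rH^2_{\mathrm{fppf}}(X,K)$ vanishes. Twisting the isogeny by an $H$-bundle $\cF$ translates all obstruction classes by that of $\cF$ \cite[IV.4.2--4.3]{Gir71}. The same argument for the twisted isogenies thus shows that every fiber of the obstruction map is open. So this map vanishes on $\Bun_H^0$, and $Y=v^{-1}(\Bun^0_H)$ is an fppf cover of $\Bun_H^0$.

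By \eqref{eq:torsor}, the descent spectral sequence of this cover has
\[
E_1^{a,b}=\rH^b(Y\times\Bun_K^a)=\mathrm{Fun}(\Pi^a,\rH^b(Y)),\qquad E_2^{a,b}=\rH^a(\Pi,\rH^b(Y)).
\]
As $\Pi$ is finite, $\rH^*(\Bun_H^0)=\rH^*(Y)^\Pi$. In degree $0$ this says that $\Pi$ permutes the components of $Y$ transitively. An invariant class is therefore determined by its restriction to the component $\Bun^0_{\wt H}$.
\end{proof}

\subsection{Proof of Proposition \ref{p:AB}}
For a torus $S$ over $X$, let $U_S=\rH^{>0}(X,\mathbb{X}^*(S)\otimes\Qlbar)$. First Chern classes give a map $\alpha_S\colon\Sym U_S\to\rH^*(\Bun_S^0)$, functorial in $S$. It is an isomorphism if $S$ is the Weil restriction of a split torus from $X'$. Indeed, $\Bun_S^0$ is then a product of Picard stacks $\mathrm{Jac}\times\BB\mathbb{G}_m$ of components of $X'$, whose cohomology is classical.

Choose $\cF\in\Bun_G^\omega(\ov k)$ and let $H=\underline{\mathrm{Aut}}(\cF)$. Twisting by $\cF$ identifies $\BB H$ with $\BB G$, and $\Bun_H^0$ with $\Bun_G^\omega$. Let $H_{\mathrm{sc}}$ be the simply connected cover of the derived group of $H$. Let $Z$ be the maximal central torus of $H$, which is also that of $G$ and so splits over $X'$. Put $Z'=\Res_{X'/X}Z_{X'}$ and $Z''=Z'/Z$. The norm and the projection give an isogeny $Z'\to Z\times Z''$, and hence a central isogeny $H_{\mathrm{sc}}\times Z'\to H\times Z''$. Consider the maps
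\begin{equation}\label{eq:sandwich}
A\otimes\Sym U_{Z''}\xrightarrow{\ \alpha_\omega\otimes\alpha_{Z''}\ }\rH^*(\Bun_H^0\times\Bun_{Z''}^0)\longrightarrow\rH^*(\Bun^0_{H_{\mathrm{sc}}}\times\Bun^0_{Z'}).
\end{equation}

The classes in $V_{>2}$ come from the adjoint group. They therefore pull back to classes on $\BB H_{\mathrm{sc}}$, where they descend to an $M$ as in Theorem \ref{th:GL}, with $\rH^*(X,M)[2](1)=\bigoplus_{d>1}U_d$. A character in $V_2$ pulls back to the Chern class of the corresponding character of $Z'$, plus a class in $\rH^2(X')$ coming from $\cF$. The latter affects only the K\"unneth components of degree $0$, which are not in $U$. Finally, $U_1\oplus U_{Z''}=U_Z\oplus U_{Z''}=U_{Z'}$.

So the composite \eqref{eq:sandwich} is the tensor product of $\alpha_{Z'}$ and the map of Theorem \ref{th:GL}, and it is an isomorphism. The second arrow is injective by Lemma \ref{l:isogeny}. Hence the first arrow is an isomorphism, and so is its tensor factor $\alpha_\omega$. \qed

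\section{The arithmetic volume}\label{s:volume}

We now state the volume formula for quasisplit groups and prove it.

\subsection{Formulation}
Let $\xi\in\rH^2(X')$ restrict to the class of a point on each component. For $1\le j\le r$, fix a minuscule dominant coweight $\mu_j$ of $G_0$ and a class $\theta_j=\eta_j+\xi\eta_j'$, where $\eta_j,\eta_j'\in R^{W_{\mu_j}}$ have polynomial degrees $D_{\mu_j}+1$ and $D_{\mu_j}$.

Let $\omega$ be a component of $\Bun_G$ fixed by Frobenius. As in \cite[\S\S7.3--7.4]{FYZ26}, we assume that the data are \emph{admissible}: there are components $\omega=\omega_0,\omega_1,\dots,\omega_r=\omega$ such that modifications of type $\mu_j$ lead from $\omega_{j-1}$ to $\omega_j$. For split $G$ this is the condition of \S\ref{ss:intro}. Formulas \eqref{eq:Gamma}--\eqref{eq:nabla} then define the operators
\[
\Gamma_j\colon\rH^*(\Bun_G^{\omega_j})\to\rH^*(\Bun_G^{\omega_{j-1}}),
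\]
the volume, the endomorphisms $\ov\nabla_j$ of $\VV$, and the scalars $c_j$. By \eqref{eq:push},
\[
c_j=\tau\Big(\int_{G_0/P_{\mu_j}}\eta_j\Big)\Big|_{\Bun_G^{\omega_{j-1}}}+\int_{X'}\xi\cdot\int_{G_0/P_{\mu_j}}\eta'_j.
\]
Let $N_j$ be the endomorphism of $U$ induced by $(1\otimes\ov\nabla_j)\circ\Nm$. It preserves each $U^i$ and each $U_d$, and it commutes with $\phi$. It is the operator called $\mathbb{D}^{\eta_j}_{\mu_j}$ in \cite[\S7.4]{FYZ26}. With variables $z$ and $t=(t_1,\dots,t_r)$, put
\[
\Lambda(z,t)=e^{c_1t_1+\cdots+c_rt_r}\prod_{i>0}\det\big(1-z^i\phi^{-1}e^{t_1N_1}\cdots e^{t_rN_r}\mid U^i\big)^{(-1)^{i+1}}.
\]

\begin{theorem}\label{th:main}
\begin{enumerate}
\item The series \eqref{eq:vol} converges absolutely, and
\[
\vol({}^\omega\Sht_G^\mu,\theta)=q^{\dim\Bun_G}\,\partial_{t_1}\cdots\partial_{t_r}\Lambda(1,t)\big|_{t=0}.
\]
\item Suppose that the $N_j$ commute. Let $U=\bigoplus U[\epsilon]$ be the decomposition into joint generalized eigenspaces, indexed by $\epsilon=(\epsilon_1,\dots,\epsilon_r)$. With one variable $s_\epsilon$ for each summand, put
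\[
L^*(s)=\prod_\epsilon\prod_{i>0}\det\big(1-q^{-s_\epsilon}\phi^{-1}\mid U^i[\epsilon]\big)^{(-1)^{i+1}}.
\]
Then
\[
\vol({}^\omega\Sht_G^\mu,\theta)=q^{\dim\Bun_G}\prod_{j=1}^r\Big(c_j-\frac1{\log q}\sum_\epsilon\epsilon_j\partial_{s_\epsilon}\Big)L^*(s)\Big|_{s=0}.
\]
\end{enumerate}
\end{theorem}

The transpose of $\phi^{-1}$ on $U$ is Frobenius on $\rH^{<0}(X,\VV^*)$. So $L^*$ is the multivariate $L$-function of the Gross motive, and part (2) is \cite[Theorem 7.4.12]{FYZ26}.

\subsection{The weight grading}\label{ss:weight}
Give $U_d$ the \emph{weight} $2d-1$, and extend this multiplicatively to a grading of $A=\Sym U$. We identify the cohomology of every component of $\Bun_G$ with $A$ by Proposition \ref{p:AB}.

\begin{lemma}\label{l:weight}
Let $y\in\rH^a(X')\otimes R^W_{2d}$ with $a+2d>2$, and let $\ov y$ be its image in $U_d$. On any component, $\tau(y)-\ov y$ is a sum of terms of weight less than $2d-1$.
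\end{lemma}

\begin{proof}
We may assume that $y=\zeta\otimes f_1\cdots f_m$ with $f_i\in V_{2e_i}$ and $\sum e_i=d$. Here $m\geq 1$, because $a\le2$. If $m=1$, then $\tau(y)=\ov y$ by definition. Suppose that $m\ge2$, so that $\ov y=0$. Each K\"unneth component of $f_i(\cF')$ is a scalar or lies in $U_{e_i}$, and so has weight at most $2e_i-1$. The K\"unneth components of the product therefore have weight at most $2d-m<2d-1$.
\end{proof}

Let $\wt N_j$ be the derivation of $A$ that extends $N_j$. It preserves the weight.

\begin{prop}\label{p:triangular}
The endomorphism $\Gamma_j-c_j-\wt N_j$ of $A$ strictly lowers the weight.
\end{prop}

\begin{proof}
We drop the index $j$. Consider a monomial $u_1\cdots u_m$ of weight $w$, where $u_i=\tau(y_i)$ has positive degree and $y_i\in\rH^*(X')\otimes V_{2d_i}$ is homogeneous. By Proposition \ref{p:modif}, $h_1^*u_i=h_0^*u_i+\delta_i$, where $\delta_i=\delta(\Nm y_i)$ has polynomial degree at most $d_i-1$. Expand the product, and apply the projection formula and \eqref{eq:push}:
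\begin{equation}\label{eq:expand}
\Gamma(u_1\cdots u_m)=\sum_{J\subset\{1,\dots,m\}}\pm\,\tau\Big(\int_{G_0/P_\mu}\theta\prod_{i\in J}\delta_i\Big)\prod_{i\notin J}u_i.
\end{equation}
The signs are the Koszul signs of the reordering. The term $J=\varnothing$ is $c\,u_1\cdots u_m$.

For $J\ne\varnothing$, the factor $\tau(\cdots)$ has positive cohomological degree, and its argument has polynomial degree at most $1+\sum_{i\in J}(d_i-1)$. By Lemma \ref{l:weight}, its weight is at most
\[
1+\sum_{i\in J}(2d_i-2)=\sum_{i\in J}(2d_i-1)-(|J|-1).
\]
So the terms with $|J|\ge2$ have weight less than $w$.

For $J=\{i\}$, the part of the argument of polynomial degree $d_i$ is $\int_{G_0/P_\mu}\eta\,\partial_\mu\Nm y_i=(1\otimes\nabla)\Nm y_i$. By Lemma \ref{l:weight} again, the factor $\tau(\cdots)$ equals $Nu_i$ up to lower weight. These terms add up to $\wt N(u_1\cdots u_m)$, up to weight less than $w$.
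\end{proof}

\begin{exam}
The terms of lower weight do occur. Let $G=\mathrm{PGL}_2$, let $x$ be the positive root and $\mu$ the fundamental coweight, and take $\theta=x^2$. Then $\int_{G/P_\mu}x=-2$. The generators $a=\tau(\xi\otimes x^2)$ and $b=\tau(1\otimes x^2)$ have degrees $4$ and $2$, and both have weight $3$. Since $\delta(x^2)=2x+\kappa$, formula \eqref{eq:expand} gives $\Gamma(b)=-4b$ and $\Gamma(b^2)=-8b^2+16(g-1)a$.
\end{exam}

\subsection{Completion of the proof}

\subsubsection{Proof of Theorem \ref{th:main}(1)}
Under Poincar\'e duality on $\Bun_G$, the operators ${}_c\Gamma_j$ and $\phi$ on $\rH^*_c$ are adjoint to $\Gamma_j$ and $q^{\dim\Bun_G}\phi^{-1}$ on $\rH^*$. So, after reindexing, the series \eqref{eq:vol} is
\[
q^{\dim\Bun_G}\sum_{i\ge0}(-1)^ia_i,\qquad a_i=\Tr(\phi^{-1}\Gamma_1\cdots\Gamma_r\mid A^i).
\]
Each $A^i$ is finite-dimensional, and $\phi$ preserves the weight. By Proposition \ref{p:triangular},
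\[
a_i=\Tr\big(\phi^{-1}(c_1+\wt N_1)\cdots(c_r+\wt N_r)\mid A^i\big).
\]
For any graded endomorphism $\psi$ of $U$ we have the standard identity
\[
\sum_i(-z)^i\Tr(\Sym\psi\mid A^i)=\prod_i\det(1-z^i\psi\mid U^i)^{(-1)^{i+1}}.
\]
Apply it to $\psi=\phi^{-1}e^{t_1N_1}\cdots e^{t_rN_r}$, noting that $\Sym(e^{t_jN_j})=e^{t_j\wt N_j}$. Multiply by $e^{\sum c_jt_j}$ and take the coefficient of $t_1\cdots t_r$. This gives an identity of formal power series in $z$:
\begin{equation}\label{eq:series}
\sum_{i\ge0}(-z)^ia_i=\partial_{t_1}\cdots\partial_{t_r}\Lambda(z,t)\big|_{t=0}.
\end{equation}

The right side is a rational function whose poles are among the zeros of $\det(1-z^i\phi^{-1}\mid U^i)$ for even $i$. For such $i$, the space $U^i$ comes from $\rH^0(X')$ and $\rH^2(X')$, so the eigenvalues of $\phi$ on it are $q^{i/2}$ times roots of unity. All poles therefore lie on the circle $|z|=q^{1/2}$. Hence \eqref{eq:series} converges absolutely at $z=1$, and (1) follows. \qed

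\subsubsection{Proof of Theorem \ref{th:main}(2)}
On $U[\epsilon]$, the operator $e^{t_1N_1}\cdots e^{t_rN_r}$ is the scalar $e^{\sum\epsilon_jt_j}$ times a unipotent operator that commutes with $\phi$. Hence
\[
\Lambda(1,t)=e^{\sum c_jt_j}L^*(s),\qquad\text{where}\quad s_\epsilon=-\frac1{\log q}\sum_j\epsilon_jt_j.
\]
Now (2) follows from (1) by the chain rule. \qed

\subsubsection{Proof of Theorem \ref{th:split}}
Here $\Sigma=1$ and $N_j=1\otimes\ov\nabla_j$. The triangular basis $v_1,\dots,v_n$ factors the determinants in $\Lambda(1,t)$ into contributions of the spaces $\rH^*(X)\otimes v_i$. On the $i$-th of these, $e^{t_1N_1}\cdots e^{t_rN_r}$ is replaced by $q^{-s_i}$, where $s_i=-(\log q)^{-1}\sum_j\epsilon_{ij}t_j$.

Let $\beta$ run over the eigenvalues of $\phi$ on $\rH^1(X)$; they are permuted by $\beta\mapsto q/\beta$. The eigenvalues of $\phi^{-1}$ on $\rH^2(X)\otimes v_i$, $\rH^1(X)\otimes v_i$ and $\rH^0(X)\otimes v_i$ are then $q^{-d_i}$, $q^{-d_i}\beta$ and $q^{1-d_i}$. So $v_i$ contributes
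\[
\frac{\prod_\beta(1-\beta q^{-s_i-d_i})}{(1-q^{-s_i-d_i})(1-q^{1-s_i-d_i})}=\zeta_X(s_i+d_i).
\]
If $d_i=1$, then $\rH^0(X)\otimes v_i$ is not part of $U$, and the factor $1-q^{-s_i}$ is missing from the denominator. Thus $\Lambda(1,t)=e^{\sum c_jt_j}\mathscr{L}^*(s_1,\dots,s_n)$, and the chain rule again concludes. \qed

\begin{remark}
If $X'$ is geometrically disconnected, modifications of type $\mu_j$ on different components of $X'$ can move $\omega_{j-1}$ to different components of $\Bun_G$. The definition of the operators in \cite[\S7.3]{FYZ26}, like our admissibility condition, presupposes that this does not happen. When it does, one can multiply $\theta_j$ and $1\otimes\ov\nabla_j$ by the characteristic function of one component of $X'$, for each $j$. Theorem \ref{th:main}(1) then holds, with the same proof, for every choice of components that leads from $\omega$ back to $\omega$.
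\end{remark}

\end{document}
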